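\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\demo}{\noindent\emph{Proof.\ }}
\newcommand{\fin}{\hfill$\Box$\medskip}
\newcommand{\D}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\LL}{\Lambda}
\newcommand{\ar}{A_{\mathrm r}}
\newcommand{\au}{A_{\mathrm u}}
\newcommand{\dar}{\Delta_{\mathrm r}}
\newcommand{\hdar}{\hat\Delta_{\mathrm r}}
\newcommand{\PP}{\mathcal P}
\newcommand{\act}{\triangleright}
\newcommand{\vt}{\mathbin{\bar\otimes}}

\begin{document}

\title{Amenability and Nuclearity for Algebraic Quantum Groups\\
via the Three Lines Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of B\'edos, Murphy and Tuset relating
amenability, co-amenability, nuclearity and injectivity for algebraic quantum
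groups. Its main step, from an invariant mean to nuclearity, has so far rested
on Connes' theorem on injective von Neumann algebras. We use instead the
Schwarz inequality and Hadamard's three lines theorem. The argument also shows
that an algebraic quantum group is co-amenable whenever its dual is amenable.

\vspace{3ex}
\noindent\emph{MSC}: Primary 46L05, 46L67. Secondary 16T05, 43A07.

\noindent\emph{Keywords}: algebraic quantum group, invariant mean,
superharmonic element, nuclearity.
\end{abstract}

\section{Introduction}

B\'edos, Murphy and Tuset developed the theory of amenability for Van Daele's
algebraic quantum groups in \cite{BMT1,BMT2}. Such a quantum group $(A,\D)$
has a dual $(\hat A,\hat\D)$, a universal C*-algebra $\au$, a reduced
C*-algebra $\ar$ and a von Neumann algebra $M=\ar''$. Our aim is a simpler
proof of their main result, \cite[Theorem 1.1]{BMT2}. We state it with one
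additional implication, $(2)\Rightarrow(1)$, which they left as a question.

\begin{thm}\label{main}
For an algebraic quantum group $(A,\D)$, the conditions
\begin{enumerate}
\item[(1)] $(A,\D)$ is co-amenable,
\item[(2)] $(\hat A,\hat\D)$ is amenable,
\item[(3)] $\au$ is nuclear,
\item[(4)] $\ar$ is nuclear,
\item[(5)] $M$ is injective
\end{enumerate}
satisfy $(1)\Leftrightarrow(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(5)$.
All five are equivalent when $(A,\D)$ is compact and its Haar functional is a
trace.
\end{thm}

The central step in \cite{BMT2} is $(2)\Rightarrow(3)$. The shortest proof
known to us is the version of B\'edos and Tuset \cite[Theorem 3.3]{BT},
presented in \cite[Theorem 3.6]{Br}. One shows that every representation of
$\au$ comes from a unitary corepresentation, averages with the mean to project
onto the commutant, and transfers injectivity to the bicommutant. Nuclearity
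then comes from the deep theorem of Connes \cite{Co} and Choi--Effros
\cite{CE} that a C*-algebra with injective second dual is nuclear. Connes'
theorem is used again in \cite{BMT2} for the tracial case, which is
essentially due to Ruan \cite[Theorem 4.5]{Ru}.

We replace all of this by a one-page estimate, Theorem \ref{kesten}, which
yields $(2)\Rightarrow(1)$. Nuclearity and the tracial case then follow just
as they do for groups. For compact $(A,\D)$, the implication
$(2)\Rightarrow(1)$ is a theorem of Tomatsu \cite{To} and, independently, of
Blanchard and Vaes (unpublished), and Tomatsu derives nuclearity from it in
that case. His proof takes square roots of almost invariant densities and uses
the decomposition of the dual into matrix algebras. For arbitrary algebraic
quantum groups the implication appears to be new. For locally compact quantum
groups it is a long-standing problem (see \cite{Vi}), which we do not address.

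Our tool is a superharmonic element. If a symmetric state has norm less than
one in the regular representation, a geometric series gives a positive element
$h$ which is strictly contracted by convolution with that state. From the
powers $(1+h)^z$ we form an analytic function with value $1$ at the origin.
The Schwarz inequality makes it small on one side of a strip, and the mean
bounds it on the other. The series is the usual potential of a random walk.
The idea of interpolating between a row estimate and a column estimate comes
from the work of Pisier and Haagerup on injectivity (see \cite{Pi}).

Besides the basic theory, we need one fact about algebraic quantum groups:
the modular automorphism is diagonalizable. This purely algebraic result of
De Commer and Van Daele \cite{DV} does not involve amenability. We have no
simplification of $(3)\Rightarrow(4)$ taken by itself. As in \cite{BMT2}, it
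is the general fact that nuclearity passes to quotients, whose standard proof
does use Connes' theorem. That fact is used nowhere else; in particular it is
not needed for $(2)\Rightarrow(4)$.

Section 2 fixes notation and contains two lemmas. Section 3 proves that (1)
and (2) are equivalent, and Section 4 completes the proof.

\section{Preliminaries}

The background recalled here is taken from \cite{VD,KD}. We write $\odot$,
$\otimes$, $\otimes_{\max}$ and $\vt$ for the algebraic, minimal, maximal and
von Neumann tensor products of algebras, $\iota$ for an identity map, and
$\om_{v,w}$ for the functional $x\mapsto(xv,w)$, with $\om_v=\om_{v,v}$.
A C*-algebra $C$ is \emph{nuclear} if $C\otimes_{\max}B=C\otimes B$ for every
C*-algebra $B$. A von Neumann algebra on $H$ is \emph{injective} if it is the
range of a norm one projection on $B(H)$.

Throughout, $(A,\D)$ is an \emph{algebraic quantum group}: a multiplier Hopf
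$*$-algebra with a non-zero positive functional $\f$ such that
$(\iota\odot\f)\D(a)=\f(a)1$. It is \emph{compact} if $A$ has a unit. The maps
$a\otimes b\mapsto\D(a)(b\otimes1)$ and $a\otimes b\mapsto\D(a)(1\otimes b)$
are bijections of $A\odot A$. We denote the co-unit by $\e$ and the antipode
by $S$. The functional $\f$ is faithful and satisfies
\begin{equation}\label{strong}
S\big((\iota\odot\f)(\D(a)(1\otimes b))\big)=(\iota\odot\f)((1\otimes a)\D(b)).
\end{equation}
Its modular automorphism $\rho$ satisfies $\f(ab)=\f(b\rho(a))$ and
$\rho(\rho(a^*)^*)=a$. The result we take from \cite[Section 3]{DV} is that
\emph{$A$ is spanned by eigenvectors of $\rho$}.

Let $(H,\LL,\pi)$ be the GNS construction for $\f$. Then $\ar$ and $M$ are the
norm closure and the weak closure of $\pi(A)$, and $M$ is in standard form on
$H$. The algebra $\au$ is the enveloping C*-algebra of $A$ \cite{Ku}. The
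multiplicative unitary $W$ on $H\otimes H$ is given by
\[W^*(\LL(a)\otimes\LL(b))=(\LL\odot\LL)(\D(b)(a\otimes1)).\]
We regard $\hat A$ as a non-degenerate $*$-algebra of operators on $H$, with
weak closure $\hat M$. Then $W\in M\vt\hat M$, and we set
\[\lambda(\om)=(\iota\vt\om)W,\qquad\hat\lambda(\theta)=(\theta\vt\iota)W
\qquad(\om\in\hat M_*,\ \theta\in M_*).\]
Every element of $\hat A$ has the form $\hat\lambda(\theta)$, so the
contraction $\lambda$ is injective. The co-products of $M$ and $\hat M$ are
$\dar(y)=W^*(1\otimes y)W$ and $\hdar(x)=W(x\otimes1)W^*$. The first extends
$\D$, and
\begin{equation}\label{pent}
(\dar\vt\iota)W=W_{13}W_{23},\qquad(\iota\vt\hdar)W=W_{12}W_{13}.
\end{equation}
For $\om\in\hat M_*$ and $x\in\hat M$, write
$\om\act x=(\iota\vt\om)\hdar(x)$.

Following \cite{BMT1}, $(A,\D)$ is \emph{co-amenable} if $\e$ is bounded for
the norm $\|\pi(\cdot)\|$, so that it defines a character $\e_{\mathrm r}$ of
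$\ar$. The dual is \emph{amenable} if $\hat M$ has a (right) \emph{invariant
mean}: a state $m$ with $m(\om\act x)=\om(1)m(x)$ for all $\om\in\hat M_*$ and
$x\in\hat M$.

We shall view $A$ inside $\hat M_*$, as a group algebra sits inside $\ell^1$
(compare the map $Q$ of \cite{BMT2}). Put
\[[a,b]=(\iota\odot\f)(\D(b^*)(1\otimes a))\qquad(a,b\in A).\]
These elements span $A$, and $\e([a,b])=\f(b^*a)$. For $c,d\in A$,
\begin{align*}
\big(W(\LL(c)\otimes\LL(a)),\LL(d)\otimes\LL(b)\big)
&=(\f\odot\f)((d^*\otimes1)\D(b^*)(c\otimes a))\\
&=\f(d^*[a,b]c),
\end{align*}
so $\pi([a,b])=\lambda(\om_{\LL(a),\LL(b)})$. \emph{From now on we identify
$a\in A$ with $\lambda^{-1}(\pi(a))\in\hat M_*$.} Thus
$[a,b]=\om_{\LL(a),\LL(b)}$, the space $A$ is dense in $\hat M_*$, and $\e$ is
evaluation at $1$.

Let $\PP$ be the set of elements of $A$ that are states of $\hat M$. By
polarization the elements $[b,b]$ span $A$, so $\PP$ spans $A$. For
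$\nu\in\PP$ the map $x\mapsto\nu\act x$ is unital and completely positive, and
therefore satisfies the Schwarz inequalities
\begin{equation}\label{schwarz}
(\nu\act x)^*(\nu\act x)\le\nu\act(x^*x),\qquad
(\nu\act x)(\nu\act x)^*\le\nu\act(xx^*).
\end{equation}
Call $\mu\in\PP$ \emph{symmetric} if $S(\mu)=\mu$. Our first lemma provides
enough symmetric states, and the second lets us move a convolution from one
factor of a product to the other.

\begin{lem}\label{symm}
For each $a\in A$ there is a symmetric $\mu\in\PP$ such that $a$ is a linear
combination of elements of $\PP$, each dominated in $\hat M_*$ by a multiple
of $\mu$.
\end{lem}

\demo By (\ref{strong}), $S([c,b])=[\rho(b^*),c^*]$. Suppose that
$\rho(b)=\kappa b$ with $b\ne0$. Then $\kappa=\f(bb^*)/\f(b^*b)>0$ and
$\rho(b^*)=\kappa^{-1}b^*$. Hence $S$ interchanges the positive functionals
$[b,b]$ and $\kappa^{-1}[b^*,b^*]$, and fixes their sum.

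An arbitrary $b\in A$ is a sum $b_1+\dots+b_n$ of eigenvectors, and
$[b,b]\le n\sum_i[b_i,b_i]$ by the Cauchy--Schwarz inequality. So every
$[b,b]$ is dominated by a positive functional in $A$ that is fixed by $S$.
Write $a$ as a linear combination of non-zero elements $[b,b]$, add the
corresponding dominating functionals, and normalize.\fin

\begin{lem}\label{action}
(a) The operation $\act$ makes $\hat M$ a left $A$-module, and
\[\|a\act\hat\lambda(\theta)\|\le\|\pi(a)\|\,\|\theta\|
\qquad(a\in A,\ \theta\in M_*).\]
(b) For $\mu\in\PP$ there are finitely many $b_j\in A$ and $c_j\in\PP$ such
that $\sum_j\e(b_j)c_j=S(\mu)$ and
\[\mu\act\big((\mu\act x)\,y\big)=\sum_jb_j\act\big(x\,(c_j\act y)\big)
\qquad(x,y\in\hat M).\]
\end{lem}

\demo By (\ref{pent}),
\[a\act\hat\lambda(\theta)=\hat\lambda\big(\theta(\,\cdot\,\pi(a))\big),\qquad
\hat\lambda(\theta)\hat\lambda(\theta')
=\hat\lambda\big((\theta\vt\theta')\dar\big).\]
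The first formula gives (a), since $\hat\lambda(M_*)$ is weak* dense in
$\hat M$. For (b), use $\D(A)(1\otimes A)=A\odot A$ to write
\[X:=\D(\mu)(\mu\otimes1)=\sum_j\D(b_j)(1\otimes c_j).\]
We may take $c_j\in\PP$, as $\PP$ spans $A$. If $x=\hat\lambda(\theta)$ and
$y=\hat\lambda(\theta')$, the two formulas show that each side of the desired
identity is $\hat\lambda$ applied to the functional
$u\mapsto(\theta\vt\theta')(\dar(u)(\pi\odot\pi)(X))$. Separate weak*
continuity extends the identity to all $x,y$. Finally, multiply both
expressions for $X$ on the right by $1\otimes d$ and apply
$p\otimes q\mapsto S(p)q$. The antipode axiom gives
$S(\mu)d=\sum_j\e(b_j)c_jd$ for every $d\in A$.\fin

\section{Invariant means and superharmonic elements}

The next theorem contains the main work. For groups it is due to Kesten
\cite{Ke}.

\begin{thm}\label{kesten}
If $(\hat A,\hat\D)$ is amenable, then $\|\pi(\mu)\|=1$ for every symmetric
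$\mu\in\PP$.
\end{thm}

\demo We know that $\|\pi(\mu)\|\le1$. Suppose that $\|\pi(\mu)\|<r<1$. Take
$b_j,c_j$ from Lemma \ref{action}(b), and fix $t\in(0,1)$ so small that
\[d=r^{-1}\mu+t\sum_jc_j\quad\text{satisfies}\quad\|\pi(d)\|<1.\]
Let $\eta>0$.

\medskip
\noindent\emph{An almost invariant state.} There is a normal state $\om$ of
$\hat M$ with
\begin{equation}\label{day}
\sum_j\|\om(b_j\act\cdot\,)-\e(b_j)\om\|\le\eta\,t^{1/2}.
\end{equation}
This is Day's convexity argument \cite{Da}. As $\om$ ranges over the normal
states, the tuples $(\om(b_j\act\cdot\,)-\e(b_j)\om)_j$ form a convex set.
An invariant mean is a weak* limit of normal states, so $0$ lies in the weak
closure of this set, and hence in its norm closure. Let $\om'$ be the normal
state $\om(\mu\act\cdot\,)$.

\medskip
\noindent\emph{A superharmonic element.} By Kaplansky's density theorem there
is $e\in\hat A$ with $0\le e\le1$ and $\om'(1-e)<\eta$. Since
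$(1+Ne)^{-1}\le1-e+1/N$, the element $h_0=Ne$ satisfies
$\om'((1+h_0)^{-1})\le\eta$ for large $N$. Put
\[h=h_0+\sum_{n\ge1}d^n\act h_0,\qquad k=1+h.\]
The series converges in norm by Lemma \ref{action}(a), and its terms are
positive. Thus $h\ge h_0$ and $d\act h=h-h_0\le h$. It follows that
$\mu\act h\le rh$ and $c_j\act h\le t^{-1}h$, and therefore
\begin{equation}\label{super}
\mu\act k\le rk+1,\qquad\mu\act k\le k,\qquad c_j\act k\le t^{-1}k,\qquad
\om'(k^{-1})\le\eta.
\end{equation}

\medskip
\noindent\emph{Three lines.} For $z\in\mathbb C$ set
\[X(z)=(\mu\act k^z)\,k^{-z},\qquad Y_j(z)=k^z\,(c_j\act k^{-z}).\]
By Lemma \ref{action}(b),
\[F(z):=\om'(X(z))=\sum_j\om(b_j\act Y_j(z)).\]
Since $k$ is positive, bounded and invertible, $F$ is entire and bounded on
vertical strips. Also $F(0)=1$.

If $\operatorname{Re}z=\frac12$, then (\ref{schwarz}) and (\ref{super}) give
\[X(z)^*X(z)\le k^{-\bar z}(\mu\act k)k^{-z}\le r+k^{-1},\]
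so $|F(z)|\le(r+\eta)^{1/2}$.

If $\operatorname{Re}z=-\frac12$, they give
\[Y_j(z)Y_j(z)^*\le k^{z}(c_j\act k)k^{\bar z}\le t^{-1}.\]
As $\sum_j\e(b_j)c_j=S(\mu)=\mu$, the element $Y=\sum_j\e(b_j)Y_j(z)$ equals
$k^z(\mu\act k^{-z})$, and in the same way
$YY^*\le k^z(\mu\act k)k^{\bar z}\le1$. By (\ref{day}),
$|F(z)-\om(Y)|\le\eta$. Hence $|F(z)|\le1+\eta$.

Hadamard's three lines theorem now yields
\[1=|F(0)|^2\le(r+\eta)^{1/2}(1+\eta),\]
which is false for small $\eta$.\fin

The passage from Kesten's condition to co-amenability is a familiar convexity
argument (compare \cite{KN}). The ``only if'' part below is due to
\cite{BMT1}.

\begin{thm}\label{duality}
$(A,\D)$ is co-amenable if and only if $(\hat A,\hat\D)$ is amenable.
\end{thm}

\demo Suppose that the dual is amenable. Given $a\in A$, choose $\mu$ as in
Lemma \ref{symm}. By Theorem \ref{kesten} there is a norm one functional $f$
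on $M$ with $f(\lambda(\mu))=1$. If $\nu\in\PP$ is dominated by a multiple of
$\mu$, then $\mu=s\nu+(1-s)\nu'$ for some $s\in(0,1)$ and some normal state
$\nu'$. Since $1$ is an extreme point of the unit disc,
$f(\lambda(\nu))=1=\e(\nu)$. By linearity $f(\pi(a))=\e(a)$, so
$|\e(a)|\le\|\pi(a)\|$.

Conversely, suppose that $(A,\D)$ is co-amenable, and extend $\e_{\mathrm r}$
to a state $m$ of $B(H)$. For $\nu\in\PP$, the state
$\psi=m\circ(\iota\vt\nu)$ of $B(H)\vt\hat M$ takes the value $\e(\nu)=1$ at
the unitary $W$. By the Cauchy--Schwarz inequality it is invariant under
conjugation by $W$, so
\[m(\nu\act x)=\psi(W(x\otimes1)W^*)=\psi(x\otimes1)=m(x)\qquad(x\in\hat M).\]
As $\PP$ has dense span in $\hat M_*$, the restriction of $m$ to $\hat M$ is
an invariant mean.\fin

\noindent\emph{Remark.} The finiteness of the sum in Lemma \ref{action}(b) is
what allows us to choose $t$ and to obtain (\ref{day}). For this reason the
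proof does not apply as it stands to general locally compact quantum groups.

\section{Co-amenability, nuclearity and injectivity}

The remaining arguments are known in substance, and we give them in full.
The first is Fell's absorption principle. Its conclusions in the quantum
setting go back to Baaj and Skandalis \cite{BS}, Blanchard \cite{Bl} and
C.-K.~Ng; see the account in \cite{BMT2}, where the unitary $U$ below also
appears. We need only its defining formula.

\begin{thm}\label{nuclear}
If $(A,\D)$ is co-amenable, then the canonical surjection
$\au\otimes_{\max}B\to\ar\otimes B$ is isometric for every C*-algebra $B$.
In particular $\au=\ar$, and this algebra is nuclear.
\end{thm}

\demo Represent $\au\otimes_{\max}B$ faithfully and non-degenerately on a
Hilbert space $K$. Let $\phi$ and $\sigma$ be the resulting commuting
non-degenerate representations of $A$ and $B$. For $v\in K$ define
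$\Gamma_v\colon A\odot A\to K\otimes H$ by
$\Gamma_v(a\otimes b)=\phi(a)v\otimes\LL(b)$. Then
\[(\Gamma_v(X),\Gamma_w(Y))=\big(\phi((\iota\odot\f)(Y^*X))v,w\big).\]
By left invariance of $\f$, the assignment
\[U\,\Gamma_v(a\otimes b)=\Gamma_v(\D(b)(a\otimes1))\]
preserves inner products. The vectors on each side have dense span, so it
defines a unitary $U$. For $y\in\phi(A)'$ and $c\in A$ the definition gives
$U(y\otimes\pi(c))U^*\,\Gamma_v(X)=\Gamma_{yv}(\D(c)X)$. Hence, for $e\in A$,
\[U(y\otimes\pi(c))U^*(1\otimes\pi(e))
=(y\otimes1)\,(\phi\odot\pi)(\D(c)(1\otimes e)).\]
The right side lies in $B(K)\otimes\ar$, and the contraction
$\iota\otimes\e_{\mathrm r}$ sends it to $\e(e)\,y\,\phi(c)$. So for finitely
many $a_i\in A$ and $y_i\in B$,
\[|\e(e)|\,\Big\|\sum_i\sigma(y_i)\phi(a_i)\Big\|
\le\|\pi(e)\|\,\Big\|\sum_i\sigma(y_i)\otimes\pi(a_i)\Big\|.\]
Since $e$ is arbitrary and $\|\e_{\mathrm r}\|=1$, we obtain
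\[\Big\|\sum_ia_i\otimes y_i\Big\|_{\au\otimes_{\max}B}
\le\Big\|\sum_i\pi(a_i)\otimes y_i\Big\|_{\ar\otimes B}.\]
This proves the first assertion. Taking $B=\mathbb C$ gives $\au=\ar$, and
nuclearity follows.\fin

The second is the usual hypertrace argument; compare \cite{Ru} and
\cite[Theorem 4.9]{BMT1}.

\begin{thm}\label{trace}
If $(A,\D)$ is compact, $\f$ is a trace and $M$ is injective, then
$(\hat A,\hat\D)$ is amenable.
\end{thm}

\demo Normalize $\f(1)=1$, so that $\tau=\om_{\LL(1)}$ is a tracial state of
$M$. Let $E\colon B(H)\to M$ be a norm one projection. By Tomiyama's theorem
\cite[Theorem 1.5.10]{BO} it is a positive $M$-bimodule map. Put
$m=\tau\circ E$.

For $b\in A$, write $\D(b)=\sum_ip_i\otimes q_i$ with the vectors $\LL(q_i)$
orthonormal. Then $W^*(v\otimes\LL(b))=\sum_i\pi(p_i)v\otimes\LL(q_i)$, so
$[b,b]\act x=\sum_i\pi(p_i)^*x\,\pi(p_i)$ for $x\in\hat M$. As $\f$ is a trace,
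\[\sum_ip_ip_i^*=\sum_{i,j}\f(q_iq_j^*)\,p_ip_j^*=(\iota\odot\f)\D(bb^*)
=\f(b^*b)1.\]
Therefore
\[m([b,b]\act x)=\sum_i\tau\big(E(x)\pi(p_ip_i^*)\big)=\f(b^*b)\,m(x).\]
The functionals $[b,b]$ have dense span in $\hat M_*$, so $m$ restricts to an
invariant mean on $\hat M$.\fin

It remains to assemble the pieces.

\medskip
\noindent\emph{Proof of Theorem \ref{main}.}

\smallskip
(1) is equivalent to (2) by Theorem \ref{duality}.

\smallskip
(1), and hence (2), implies both (3) and (4) by Theorem \ref{nuclear}.

\smallskip
(3) implies (4) because $\au$ maps onto $\ar$, and every quotient of a nuclear
C*-algebra is nuclear \cite{CE}.

\smallskip
(4) implies (5) by the following argument of Effros and Lance \cite{EL}. The
algebra $C=\ar+\mathbb C1$ is nuclear, so multiplication defines a
representation of $C\otimes M'$ on $H$. By Arveson's extension theorem it
extends to a unital completely positive map
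$\Psi\colon C\otimes B(H)\to B(H)$. As $C\otimes1$ lies in the multiplicative
domain of $\Psi$, the map $E(x)=\Psi(1\otimes x)$ takes values in $C'=M'$, and
it fixes $M'$ pointwise. If $J$ is the modular conjugation of $M$, then
$x\mapsto JE(JxJ)J$ is a norm one projection onto $M$.

\smallskip
In the compact tracial case (5) implies (2) by Theorem \ref{trace}, and hence
(1) by Theorem \ref{duality}.\fin

\end{document}
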